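\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\K{{\mathcal K}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Koppelman operator on the $A_1$-singularity]
{A short proof of the estimates for the Koppelman operator on the $A_1$-singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L\"ark\"ang and Ruppenthal showed that the Andersson--Samuelsson Koppelman operator on the
$A_1$-singularity is bounded on $L^p$ for $p>4/3$ and takes bounded forms to continuous ones.
We give a short, self-contained proof. The $L^p$-estimates come from one application of
H\"older's inequality, and everything reduces to the integrability of $\|u\|^{-s}$, $s<4$, on a
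ball in $\C^2$. We also recover the compactness and H\"older estimates known from later work.
\end{abstract}

\maketitle

\section{Introduction}

Koppelman formulas solve the $\dbar$-equation on domains in $\C^n$ by explicit integral
operators, so that estimates for solutions reduce to estimates for a kernel, see \cite{Ra}.
On a singular variety, local solvability in the usual function spaces can fail. For $L^p$-forms
on homogeneous varieties, the obstructions are studied in \cite{Ru}.

Andersson and Samuelsson \cite{AS} nevertheless constructed, on any variety of pure dimension,
integral operators $\K$ such that
\[
  \varphi=\dbar\K\varphi+\K(\dbar\varphi)
\]
for $(0,q)$-forms $\varphi$, $q\geq1$, in certain sheaves $\mathcal A_q$ containing the smooth
forms. The kernel has a pole on the diagonal, as in the smooth case, and another one along the
singular locus. To estimate $\K$ one has to control how these poles interact.

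L\"ark\"ang and Ruppenthal \cite{LR1} did this for the $A_1$-singularity. Fix $\epsilon>0$, let
$D$ and $D'$ be the open balls in $\C^3$ with center $0$ and radii $1$ and $1+\epsilon$, and put
\[
  X'=\{\zeta\in D' \mid \zeta_1\zeta_2=\zeta_3^2\},\qquad X=X'\cap D .
\]
Our purpose is to give a simpler proof of their main theorem. The function spaces are described
in Section~\ref{ssec:forms}, and the operator in Section~\ref{ssec:kernel}.

\begin{thm}[{\cite[Theorem~1.1]{LR1}}]\label{thm:main}
For $q\in\{1,2\}$, the Andersson--Samuelsson operator $\K$ has the following properties.

\medskip
(i) $\K:L^p_{0,q}(X')\to L^p_{0,q-1}(X)$ is bounded whenever $4/3<p\leq\infty$.

\medskip
(ii) $\K$ maps $L^\infty_{0,q}(X')$ continuously into $C^0_{0,q-1}(X)$.
\end{thm}

Iterating (ii) gives the continuity of the $\mathcal A$-forms, as in \cite[Corollary~1.2]{LR1}.

\begin{cor}
A form obtained from smooth forms by finitely many applications of operators as in
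Theorem~\ref{thm:main} and multiplications by smooth forms is continuous, also at the singular point.
\end{cor}

We know of three earlier proofs of Theorem~\ref{thm:main}.

\begin{itemize}
\item In \cite{LR1}, the operator is lifted to a two-sheeted covering by $\C^2$. This leads to
weighted $L^p$-spaces and to integrals with three poles. Continuity at the origin and at the
regular points is proved by different arguments.

\item In \cite{LR2}, the same authors work directly on the variety, in the setting of cones over
smooth projective complete intersections. They use the monotonicity of the volume ratios of an
analytic set, from which they derive bounds for radial integrals and for integrals with two poles.

\item The closest to ours is the proof of Andersson, L\"ark\"ang, Ruppenthal, Samuelsson Kalm and
Wulcan \cite{ALRSW}, which covers all du Val singularities. They split $\K$ into two operators,
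treat the first by the generalized Young inequality, and factor the second into two further
operators. Their integral estimates are taken from \cite{LR2}.
\end{itemize}
In the last two papers, continuity is obtained as part of a H\"older estimate.

The idea of the present proof is to merge the two poles into the one function
\[
  \rho=\dist(\zeta,\{0,z\})=\min(\|\zeta\|,\|\zeta-z\|).
\]
If $p'$ is the exponent conjugate to $p$ and $\max(3,p')\leq s<4$, the whole kernel satisfies
\begin{equation}\label{eq:idea}
  |K(\zeta,z)|\lesssim \|\zeta-z\|^{-s/p}\,\rho^{-s/p'} .
\end{equation}
After H\"older's inequality only $\|\zeta-z\|^{-s}$ and $\rho^{-s}$ are left, and $\rho^{-s}$ is
at most a \emph{sum} of two terms with one pole each. Thus we never integrate a product of two
poles, and we do not split or factor the operator. Integrals with one pole are estimated by
projecting to the coordinate planes, so no monotonicity theorem is needed. Continuity follows at
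all points at once from uniform integrability, with no quantitative estimate for differences of
kernels.

Several ingredients are borrowed. Working on the variety itself, with the bound
$1/\|\zeta\|$ for the structure form, is the approach of \cite{LR2}. That the pole of the structure
form is accompanied only by the milder singularity $\|\zeta-z\|^{-2}$ was observed in
\cite[Section~3.1]{ALRSW}. Our use of H\"older's inequality is the one in the usual proof of
Schur's test, cf.\ \cite[Appendix~B]{Ra}. Computing volumes by coordinate projections goes back to
Wirtinger, see \cite{Ch}, and the continuity argument is Vitali's. Our contribution is the bound
\eqref{eq:idea} and the resulting shortcut. We make no claim about the other varieties treated in
\cite{LR2,ALRSW}, nor about the homotopy formulas for $L^p$-forms in these papers and in \cite{LR1}.

The proofs in \cite{LR2,ALRSW} give more than Theorem~\ref{thm:main} on the $A_1$-singularity,
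and a few additional lines recover these improvements. In the next theorem, part (i) and the case
$p=\infty$ of part (ii) are contained in \cite[Theorem~1.1]{LR2}.

\begin{thm}\label{thm:more}
Let $q\in\{1,2\}$.

\medskip
(i) The operators in Theorem~\ref{thm:main}~(i) are compact.

\medskip
(ii) If $4<p\leq\infty$ and $0<\alpha<1-4/p$, then $\K$ is a compact operator from
$L^p_{0,q}(X')$ to $C^\alpha_{0,q-1}(\overline X)$.
\end{thm}

Section~\ref{sec:estimate} contains the one integral estimate that we need. In
Section~\ref{sec:main} we write down the kernel and prove Theorem~\ref{thm:main}.
Theorem~\ref{thm:more}, which is not used in that proof, is the subject of Section~\ref{sec:more}.

\section{An integral estimate on the $A_1$-singularity}\label{sec:estimate}

\subsection{$L^p$-forms and continuous forms}\label{ssec:forms}

The manifold $X'\setminus\{0\}$ carries the metric induced from $\C^3$. We write $dV$ for its
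volume form and $|\varphi|$ for the pointwise norm of a form. The spaces $L^p_{0,q}$ are defined
with respect to these. Restricting a form from $\C^3$ to $X'\setminus\{0\}$ does not increase its
pointwise norm.

As in \cite{LR1}, a form belongs to $C^0_{0,q}(X)$ if it has some representation
$\sum_{|I|=q}u_I\,d\bar z_I$ with coefficients continuous on $X$, and the topology is that of
uniform convergence on compact sets. The space $C^\alpha_{0,q}(\overline X)$ is defined in the
same way with coefficients in $C^\alpha(\overline X)$, and is normed by the infimum over all
representations. We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $\epsilon$, the
cut-off function $\chi$ below and the exponents involved.

\subsection{Powers of the distance to a finite set}

\begin{lma}\label{lma:dist}
For $0\leq s<4$ there is a constant $C_s$ such that
\[
  \int_{X'}\frac{dV(\zeta)}{\dist(\zeta,A)^{s}}\leq C_s\cdot\# A
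\]
for every non-empty finite set $A\subset D'$. In particular, $X'$ has finite volume.
\end{lma}

\begin{proof}
Since $\dist(\zeta,A)^{-s}\leq\sum_{a\in A}\|\zeta-a\|^{-s}$, we may assume that $A=\{a\}$.
Let $P_1,P_2,P_3:\C^3\to\C^2$ be the projections omitting one coordinate, and let $d\lambda$ be
the Euclidean volume form of $\C^2$. On $X'\setminus\{0\}$,
\[
  dV=\frac12\Big(\frac i2\sum_{j=1}^3 d\zeta_j\wedge d\bar\zeta_j\Big)^2=\sum_{j=1}^3P_j^*d\lambda .
\]
Outside the null set $X'\cap\{\zeta_3=0\}$ no coordinate vanishes, so the equation
$\zeta_1\zeta_2=\zeta_3^2$ can be solved for any one of them. There, each $P_j$ is locally
biholomorphic and at most two-to-one. As $\|\zeta-a\|\geq\|P_j(\zeta-a)\|$, the substitutions
$u=P_j(\zeta-a)$ give
\[
  \int_{X'}\frac{dV(\zeta)}{\|\zeta-a\|^s}
  \leq 6\int_{\{u\in\C^2\,\mid\,\|u\|<2+2\epsilon\}}\frac{d\lambda(u)}{\|u\|^s}<\infty. \qedhere
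\]
\end{proof}

\section{Mapping properties of the Andersson--Samuelsson operator}\label{sec:main}

\subsection{The integral kernel}\label{ssec:kernel}

We recall the definition from \cite[Section~8]{AS}, with the choices made in
\cite[Section~3.1]{LR1}. Constant normalizing factors play no role. Let $\eta=\zeta-z$, where
$z\in\overline D$, and write $v\bullet w=\sum v_jw_j$. Let $\chi(\zeta)$ be a smooth function with
compact support in $D'$ which equals $1$ near $\overline D$. Put
\[
  \omega=\frac{d\zeta_1\wedge d\zeta_2}{-2\zeta_3}\bigg|_{X'},\qquad
  b=\frac{\bar\eta\bullet d\eta}{2\pi i\|\eta\|^2},\qquad
  \sigma=\frac{\bar\zeta\bullet d\eta}{2\pi i(\|\zeta\|^2-\bar\zeta\bullet z)},
\]
\[
  h=\sum h_j\,d\eta_j=\tfrac12(\zeta_2+z_2)\,d\eta_1+\tfrac12(\zeta_1+z_1)\,d\eta_2-(\zeta_3+z_3)\,d\eta_3 .
\]
Here $\omega$ is the structure form and $h$ is a Hefer form. The operator is
\[
  \K\varphi(z)=\int_{X'}K(\zeta,z)\wedge\varphi(\zeta),\qquad K=\omega\wedge\tilde K,
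\]
where $\tilde K$ is the $(0,1)$-form in $(\zeta,z)$ determined by
\[
  \tilde K\wedge d\eta_1\wedge d\eta_2\wedge d\eta_3
  =h\wedge\big(\chi\, b\wedge\dbar b-\dbar\chi\wedge\sigma\wedge b\big).
\]

We have
$b\wedge\dbar b=(2\pi i)^{-2}\|\eta\|^{-4}(\bar\eta\bullet d\eta)\wedge\sum d\bar\eta_l\wedge d\eta_l$.
Moreover, $\dbar\chi\wedge\sigma$ is smooth on $\overline{D'}\times\overline D$, because
$\|\zeta\|>1\geq\|z\|$ on the support of $\dbar\chi$. Hence $K$ is a finite sum of terms
\begin{equation}\label{eq:terms}
  \frac{h_i\,\bar\eta_j}{\|\eta\|^4}\;\omega\wedge\beta,
  \qquad \beta\ \text{a smooth $(0,1)$-form on }\overline{D'}\times\overline D .
\end{equation}

Write $K=k_0+\sum_{j=1}^3d\bar z_j\wedge k_j$, where $k_0,\dots,k_3$ are forms in $\zeta$
depending on the parameter $z$, and let
\[
  T_j\varphi(z)=\int_{X'}k_j(\zeta,z)\wedge\varphi(\zeta).
\]
For degree reasons, $\K\varphi=T_0\varphi$ if $q=1$, and
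$\K\varphi=\sum_{j=1}^3T_j\varphi\,d\bar z_j$ if $q=2$. It is therefore enough to prove both
theorems for these scalar-valued operators. From now on, $T$ is one of them and $k$ is its kernel.

\begin{lma}\label{lma:kernel}
For fixed $\zeta\in X'\setminus\{0\}$, the kernel $k(\zeta,z)$ is smooth in
$z\in\overline D\setminus\{\zeta\}$. With $\rho=\dist(\zeta,\{0,z\})=\min(\|\zeta\|,\|\eta\|)$,
\[
  |k(\zeta,z)|\lesssim\frac{1}{\rho\,\|\eta\|^2}\leq\frac1{\rho^3}.
\]
\end{lma}

\begin{proof}
The relation $\zeta_2\,d\zeta_1+\zeta_1\,d\zeta_2=2\zeta_3\,d\zeta_3$ on $X'$ gives
\[
  \zeta_1\omega=d\zeta_3\wedge d\zeta_1,\qquad
  \zeta_2\omega=d\zeta_2\wedge d\zeta_3,\qquad
  -2\zeta_3\omega=d\zeta_1\wedge d\zeta_2 .
\]
So $\omega$ is holomorphic on $X'\setminus\{0\}$, and $|\omega|\lesssim1/\|\zeta\|$. Also,
$|h_i|\leq\|\zeta+z\|\leq2\|\zeta\|+\|\eta\|$. Now \eqref{eq:terms} shows the smoothness and the bound
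\[
  |k|\lesssim\frac{2\|\zeta\|+\|\eta\|}{\|\zeta\|\,\|\eta\|^3}
  =\Big(\frac2{\|\eta\|}+\frac1{\|\zeta\|}\Big)\frac1{\|\eta\|^2}
  \leq\frac3{\rho\,\|\eta\|^2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

(i) Let $1/p+1/p'=1$. The hypothesis $p>4/3$ says that $p'<4$, so we can choose $s$ with
$\max(3,p')\leq s<4$. Since $\|\eta\|/\rho\geq1$ and $s/p'\geq1$, Lemma~\ref{lma:kernel} gives
\begin{equation}\label{eq:key}
  |k|\lesssim\frac1{\|\eta\|^3}\cdot\frac{\|\eta\|}{\rho}
  \leq\frac1{\|\eta\|^3}\Big(\frac{\|\eta\|}{\rho}\Big)^{s/p'}
  =\frac{\|\eta\|^{s-3}}{\|\eta\|^{s/p}\,\rho^{s/p'}} .
\end{equation}
The numerator is bounded because $s\geq3$. By Lemma~\ref{lma:dist} with $A=\{0,z\}$, we have
$\int_{X'}\rho^{-s}\,dV\leq2C_s$ for all $z\in\overline D$. For $p=\infty$ this already yields
$\sup_{\overline D}|T\varphi|\lesssim\|\varphi\|_{L^\infty}$. For $p<\infty$, H\"older's inequality gives
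\[
  \Big(\int_{X'}|k|\,|\varphi|\,dV\Big)^p
  \lesssim\Big(\int_{X'}\frac{dV}{\rho^{s}}\Big)^{p/p'}\int_{X'}\frac{|\varphi|^p}{\|\eta\|^s}\,dV
  \lesssim\int_{X'}\frac{|\varphi(\zeta)|^p}{\|\zeta-z\|^s}\,dV(\zeta).
\]
Integrate over $z\in X$, change the order of integration, and apply Lemma~\ref{lma:dist} with
$A=\{\zeta\}$. It follows that the integral defining $T\varphi(z)$ converges absolutely for almost
every $z\in X$, and that $\|T\varphi\|_{L^p(X)}\lesssim\|\varphi\|_{L^p(X')}$.

\medskip
(ii) In view of the uniform bound just proved, it remains to show that $T\varphi$ is continuous
when $\varphi$ is bounded. Let $z_n\to z$ in $\overline D$, and put
$F_n=|k(\cdot,z_n)-k(\cdot,z)|$. By Lemma~\ref{lma:kernel}, $F_n\to0$ almost everywhere on $X'$.
Since $|k|^{5/4}\lesssim\rho^{-15/4}$, Lemma~\ref{lma:dist} shows that
$\int_{X'}F_n^{5/4}\,dV\leq C$ independently of $n$. Thus, for every $M>0$,
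\[
  \int_{X'}F_n\,dV\leq\int_{X'}\min(F_n,M)\,dV+CM^{-1/4}.
\]
The integral on the right tends to $0$ by bounded convergence, and $M$ is arbitrary. Hence
\[
  |T\varphi(z_n)-T\varphi(z)|\lesssim\|\varphi\|_{L^\infty}\int_{X'}F_n\,dV\longrightarrow0 .
\]
So $T\varphi$ is continuous on the whole closed ball $\overline D$, and in particular on $X$. \qed

\section{Compactness and H\"older estimates}\label{sec:more}

We now prove Theorem~\ref{thm:more}. The truncation in (i) and the case distinction in (ii) are
the usual ones for weakly singular kernels.

\subsection{Proof of Theorem~\ref{thm:more}~(i)}

Take $s>3$ in \eqref{eq:key}. Let $\theta:[0,\infty)\to[0,1]$ be continuous, with $\theta=0$ on
$[0,1/2]$ and $\theta=1$ on $[1,\infty)$. For $\delta>0$, let $T^\delta$ be the operator with kernel
$k^\delta=\theta(\|\eta\|/\delta)\,k$. The kernel of $T-T^\delta$ vanishes for $\|\eta\|\geq\delta$,
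so in the proof of Theorem~\ref{thm:main}~(i) the numerator in \eqref{eq:key} may be replaced by
$\delta^{s-3}$. Hence $\|T-T^\delta\|_{L^p\to L^p}\lesssim\delta^{s-3}$.

The kernel $k^\delta$ is continuous in $z$, and for fixed $\delta$ it is dominated by a multiple of
$1/\|\zeta\|$, which lies in $L^{p'}(X')$ by Lemma~\ref{lma:dist}. So $z\mapsto k^\delta(\cdot,z)$ is
continuous from $\overline D$ to $L^{p'}$. By the Arzel\`a--Ascoli theorem, $T^\delta$ is compact
as an operator into $C^0(\overline D)$, and hence into $L^p(X)$. Thus $T$ is a norm limit of
compact operators. \qed

\subsection{Proof of Theorem~\ref{thm:more}~(ii)}

Differentiating \eqref{eq:terms} and arguing as in Lemma~\ref{lma:kernel}, we get
\[
  |\nabla_zk|\lesssim\frac{\|\zeta\|+\|\eta\|}{\|\zeta\|\,\|\eta\|^4}\lesssim\frac1{\rho^4}.
\]
Let $z,z'\in\overline D$, $\delta=\|z-z'\|$ and $r=\dist(\zeta,\{0,z,z'\})$. We claim that
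\begin{equation}\label{eq:diff}
  |k(\zeta,z)-k(\zeta,z')|\lesssim\delta^\alpha\,r^{-3-\alpha}.
\end{equation}
If $r\leq2\delta$, this holds because both terms on the left are $O(r^{-3})$. If $r>2\delta$, then
$\dist(\zeta,\{0,y\})\geq r/2$ for all $y$ on the segment $[z,z']\subset\overline D$. The left-hand
side is then $O(\delta r^{-4})$, and \eqref{eq:diff} follows again.

The condition $\alpha<1-4/p$ means that $(3+\alpha)p'<4$. By Lemma~\ref{lma:dist}, the functions
$\rho^{-3}$ and $r^{-3-\alpha}$ are therefore bounded in $L^{p'}(X')$, uniformly in $z$ and $z'$.
Lemma~\ref{lma:kernel}, \eqref{eq:diff} and H\"older's inequality now show that $T$ is bounded from
$L^p_{0,q}(X')$ to $C^\alpha(\overline D)$. The same holds for a slightly larger exponent $\alpha'$,
and the inclusion $C^{\alpha'}(\overline D)\subset C^\alpha(\overline D)$ is compact. \qed

\end{document}
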